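\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
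\newcommand{\fr}{\mathfrak r}
\newcommand{\op}{\mathrm{op}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{The exact range of First's closure criterion\\ for systems of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, over every formally real field, the numbers of forms and variables for which First's adjoint-closure criterion for weak hyperbolicity fails. A counterexample with $r$ forms in $n$ variables exists if and only if $r\geq2$ and $n\geq7$. A nonsingular counterexample exists if and only if $r\geq3$, $n$ is even, and $n\geq14$. The first statement extends Xu's bound for pairs over number fields and real closed fields to all fields and all systems. The second answers First's question about systems of more than two forms, and shows that his criterion for nonsingular pairs holds over every field of characteristic different from $2$. Over a real closed field, Xu's example is the only one in dimension seven. We also prove that a system is weakly hyperbolic exactly when all its linear combinations with symmetric matrix coefficients have signature zero.
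\end{abstract}

\section{Introduction}
\label{sec:introduction}

By Pfister's local--global principle, a quadratic form has a hyperbolic multiple precisely when all its signatures vanish; see \cite[Chapter~VIII]{Lam2005}. First \cite{First2020} studied the same question for a system $\cQ=\{q_1,\ldots,q_r\}$ of forms on one space. He showed that weak hyperbolicity of $\cQ$ is governed by the involution-trace form of the adjoint algebra $A(\cQ)$. For nonsingular pairs over number fields and real closed fields, he also obtained the \emph{closure criterion}
\begin{equation}
\label{eq:criterion}
 \cQ\text{ is weakly hyperbolic}
 \quad\Longleftrightarrow\quad
 \sgn q=0\text{ for all }q\in\Cl(\cQ),
\end{equation}
where $\Cl(\cQ)$ is the adjoint closure. The implication from left to right always holds. We call $\cQ$ a \emph{counterexample} if the converse fails for $\cQ$.

First left three extensions of \eqref{eq:criterion} open: to arbitrary fields, to singular pairs, and to systems of more than two forms \cite[Introduction]{First2020}. Xu \cite{Xu2026} disproved the second by constructing a singular counterexample $\cE$ with two forms in seven variables. Xu also proved that seven is minimal for pairs over number fields, real closed fields, and more generally fields satisfying First's condition~(E). Our main result gives the whole range in which the criterion fails.

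\begin{theorem}[Range of the closure criterion]
\label{thm:main}
Let $K$ be a formally real field and let $r,n\geq1$. Consider systems of $r$ quadratic forms on $K^n$, not required to be linearly independent.
\begin{enumerate}
\item A counterexample exists if and only if $r\geq2$ and $n\geq7$.
\item A nonsingular counterexample exists if and only if $r\geq3$, $n$ is even, and $n\geq14$.
\end{enumerate}
In both ranges there are counterexamples with integer Gram matrices, independent of $K$, whose closure equals their span and consists of hyperbolic forms.
\end{theorem}

Part~(i) removes both the hypothesis on the field and the restriction to pairs from \cite[Theorem~1.2]{Xu2026}. Part~(ii) gives a negative answer, in the smallest possible dimension, to the question on larger systems posed in the introduction of \cite{First2020}. Since the examples persist over real closures, the version of that question with $K$ replaced by its real closures also has a negative answer. The condition $r\geq3$ in (ii) comes from the following theorem.

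\begin{theorem}[Nonsingular pairs]
\label{thm:pairs}
The criterion \eqref{eq:criterion} holds for every nonsingular pair over every field of characteristic different from $2$.
\end{theorem}

First proved this under condition~(E) \cite[Theorem~6.1]{First2020} and expected that condition to hold for all fields. Our proof does not use (E) and does not decide it. The same method describes the counterexamples of least dimension. Here $M_1$ is the three-dimensional symmetric singular Kronecker block.

\begin{theorem}[Dimension seven]
\label{thm:seven}
Let $\cQ$ be a counterexample in seven variables. Then $\Cl(\cQ)$ equals the span of $\cQ$ and has a basis congruent to $\cR'\perp M_1$, where $\cR'$ is a nonsingular pair in four variables. If $K$ is real closed, then $\Cl(\cQ)$ has a basis congruent to Xu's pair $\cE$.
\end{theorem}

The lower bounds cannot be obtained from the Kronecker decomposition, which is available only for pairs. We use instead a splitting $\cQ=\cQ_+\perp\cQ_0$, attached to an ordering, which separates the simple $A(\cQ)$-modules that carry a signature from the others. In a counterexample, $\cQ_+$ must be generated by $\cQ_0$ through maps in the Jacobson radical. This forces dimensions at least $4$ and $3$ for the two summands. In the nonsingular case it also bounds the Loewy length of $\cQ_+$, and the extremal example splits as $8+6$.

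Finally, we give a replacement for \eqref{eq:criterion} that needs no hypothesis and does not mention adjoints.

\begin{theorem}[Matrix coefficients]
\label{thm:matrix}
Let $\cQ=\{q_1,\ldots,q_r\}$ be a system in $n$ variables over a field $K$ of characteristic different from $2$. Then $\cQ$ is weakly hyperbolic if and only if
\[
 \sgn(X_1\otimes q_1+\cdots+X_r\otimes q_r)=0
\]
for all $m\geq1$ and all symmetric $X_1,\ldots,X_r\in\Mat_m(K)$. It suffices to take $m=rn$.
\end{theorem}

We deduce this from First's trace criterion. It is an analogue, for signatures, of the theorem of Derksen, Klep, Makam and Vol\v ci\v c \cite{DKMV2023} that ranks of linear pencils with matrix coefficients separate similarity orbits. The passage from forms to simple modules modulo a radical follows the general approach of Quebbemann, Scharlau and Schulte \cite{QSS1979}; see also \cite{BFFM2014}. Our nonsingular examples apply a block construction of First \cite[Example~2.4]{First2020} to Xu's pair.

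Section~\ref{sec:preliminaries} fixes notation and interprets weak hyperbolicity in terms of modules. The examples are given in Section~\ref{sec:construction}. Section~\ref{sec:signed} proves the bound seven and Theorems~\ref{thm:pairs} and~\ref{thm:seven}, and Section~\ref{sec:nonsingular} proves the bound fourteen. Theorem~\ref{thm:matrix} is proved in Section~\ref{sec:matrix}.

\section{Systems, invariant forms, and signatures}
\label{sec:preliminaries}

All fields have characteristic different from $2$, and all algebras and modules are finite-dimensional. A quadratic form is identified with its symmetric bilinear form and, given a basis, with its Gram matrix. Forms may be degenerate. The notation $\sgn q=0$ means that $\sgn_Pq=0$ for every ordering $P$ of $K$. We use the standard fact that
\begin{equation}
\label{eq:sublagrangian}
 \sgn_Pg=\sgn_P(g|_{U^\perp})
 \qquad\text{if $U$ is totally isotropic for $g$.}
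\end{equation}
It follows for degenerate $g$ by factoring out the radical.

\begin{definition}
A system $\cQ=\{q_1,\ldots,q_r\}$ on $V$ is \emph{hyperbolic} if $V$ is the direct sum of two subspaces on which all $q_i$ vanish, and \emph{weakly hyperbolic} if some orthogonal multiple $k\times\cQ$ is hyperbolic. It is \emph{nonsingular} if its span contains a nondegenerate form after some field extension; when $K$ is infinite, no extension is needed. It is \emph{reduced} if $\rad\cQ=\bigcap_i\rad q_i$ is zero.
\end{definition}

The adjoint algebra of $\cQ$ is
\[
 A=A(\cQ)=\{(\phi,\psi^\op)\in\End(V)\times\End(V)^\op:
 q_i(\psi x,y)=q_i(x,\phi y)\text{ for all }i,x,y\},
\]
with involution $(\phi,\psi^\op)^\sigma=(\psi,\phi^\op)$. It acts on $V$ through the first component. A symmetric bilinear form $g$ on an $A$-module is \emph{invariant} if
\[
 g(a^\sigma x,y)=g(x,ay)\qquad(a\in A).
\]
The \emph{adjoint closure} $\Cl(\cQ)$ is the space of invariant forms on $V$. It contains the span of $\cQ$. The involution-trace form is $q_{A,\sigma}(a)=\Tr_{A/K}(a^\sigma a)$, where $\Tr_{A/K}$ is the trace of left multiplication.

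\begin{theorem}[First {\cite[Theorem~A]{First2020}}]
\label{thm:first}
A system $\cQ$ is weakly hyperbolic if and only if $\sgn q_{A(\cQ),\sigma}=0$.
\end{theorem}

It is convenient to work with one ordering $P$ at a time. Let $K_P$ be the real closure at $P$. We call a simple $A$-module \emph{signed} if it carries an invariant form of nonzero $P$-signature.

\begin{lemma}
\label{lem:local}
The following conditions are equivalent:
\begin{enumerate}
\item no simple $A$-module is signed;
\item every invariant form on every $A$-module has $P$-signature zero;
\item $\sgn_Pq_{A,\sigma}=0$;
\item $\cQ$ becomes weakly hyperbolic over $K_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (ii) implies (i). Assume (i), let $g$ be invariant on a nonzero module $Y$, and let $S\subseteq Y$ be simple. Then $g|_S$ is nondegenerate or zero. In the first case $Y=S\perp S^\perp$. In the second, $g$ has the same signature as the induced form on $S^\perp/S$, by \eqref{eq:sublagrangian}. Induction on $\dim Y$ gives (ii).

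The bilinear form $\frac12\Tr_{A/K}(x^\sigma y+y^\sigma x)$ is invariant on the regular module, so (ii) implies (iii). Since $A(\cQ)$ commutes with scalar extension, Theorem~\ref{thm:first} over $K_P$ shows that (iii) implies (iv).

Suppose that $k\times\cQ$ is hyperbolic over $K_P$. Its adjoint algebra is $\Mat_k(A\otimes K_P)$, and the two projections of a hyperbolic decomposition give an idempotent $p$ of this algebra with $p+p^\sigma=1$. If $g$ is invariant on $Y$, then $k\times g$ vanishes on the images of $p$ and $p^\sigma$ in $(Y\otimes K_P)^k$. These images are complementary, so $\sgn_Pg=0$.
\end{proof}

When these conditions hold, we say that $\cQ$ is \emph{weakly hyperbolic at $P$}. By Theorem~\ref{thm:first}, a system is weakly hyperbolic if and only if it is so at every ordering. We call $\cQ$ a \emph{counterexample at $P$} if it is not weakly hyperbolic at $P$ although $\sgn_P$ vanishes on $\Cl(\cQ)$. Every counterexample is a counterexample at some $P$.

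\begin{lemma}
\label{lem:witness}
If $A$ contains an element $\theta$ with $\theta^\sigma\theta=-d$, where $d\in K$ is positive at $P$, then $\cQ$ is weakly hyperbolic at $P$.
\end{lemma}

\begin{proof}
The element $\theta$ is invertible, and $g(\theta x,\theta y)=-d\,g(x,y)$ for every invariant form $g$. Hence $\sgn_Pg=-\sgn_Pg$.
\end{proof}

Orthogonal decompositions $\cQ=\cQ'\perp\cQ''$ correspond to idempotents $e=e^\sigma$ of $A$, with $V'=eV$ and $V''=(1-e)V$. Then
\[
 A(\cQ')=eAe,\qquad A(\cQ'')=(1-e)A(1-e).
\]
An invariant form on an $A$-module $Y$ is the orthogonal sum of invariant forms on $eY$ and $(1-e)Y$. In particular, each member of $\Cl(\cQ)$ is the orthogonal sum of members of $\Cl(\cQ')$ and $\Cl(\cQ'')$. The next lemma is a local version of \cite[Lemma~2.8]{Xu2026}.

\begin{lemma}
\label{lem:summand}
Suppose that $\cQ''$ is weakly hyperbolic at $P$. Then $\cQ'\perp\cQ''$ is weakly hyperbolic at $P$ if and only if $\cQ'$ is.
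\end{lemma}

\begin{proof}
By hypothesis, an invariant form on an $A$-module $Y$ has the same signature as its restriction to $eY$. It therefore suffices to realize every invariant form $g$ on an $eAe$-module $Y'$ as such a restriction. Take $Y=Ae\otimes_{eAe}Y'$ with the form $(u\otimes x,v\otimes y)\mapsto g(x,u^\sigma vy)$.
\end{proof}

\begin{lemma}
\label{lem:radical}
Write $\cQ=\cQ'\perp0$, where the zero summand is $\rad\cQ$. Then $\Cl(\cQ)=\{q\perp0:q\in\Cl(\cQ')\}$. Hence $\cQ$ is a counterexample at $P$ if and only if $\cQ'$ is.
\end{lemma}

\begin{proof}
If $p$ is the projection onto $\rad\cQ$, then $(p,0^\op)\in A$. So $\rad\cQ$ lies in the radical of each form in $\Cl(\cQ)$, which gives one inclusion. Every element of $A$ preserves $\rad\cQ$ and induces an adjoint of $\cQ'$ on the quotient, which gives the other. The last assertion follows from Lemma~\ref{lem:summand}, since a zero system is hyperbolic.
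\end{proof}

Suppose finally that the span of $\cQ$ contains a nondegenerate form $q_0$, with adjoint involution $*$ on $\End(V)$. Let $B$ be the unital algebra generated by the self-adjoint operators $q_0^{-1}q_i$, and put $q_b(x,y)=q_0(bx,y)$. The adjoint equations say that $\psi=\phi^*$ and that $\phi$ commutes with $B$. Therefore
\begin{equation}
\label{eq:bicommutant}
 A=\End_B(V),\qquad \sigma=*,\qquad
 \Cl(\cQ)=\{q_b:b=b^*\in\End_A(V)\}.
\end{equation}
For a nonsingular pair, $B=K[J]$ for a single operator $J$. The double centralizer theorem for one operator then gives
\begin{equation}
\label{eq:pair-closure}
 \Cl(\cQ)=\{q_{f(J)}:f\in K[t]\}.
\end{equation}

\section{Construction of the counterexamples}
\label{sec:construction}

In this section $K$ is formally real. First's pair $\cR=\{R_1,R_2\}$ on $K^4$ \cite[Example~2.2]{First2020} and the block $M_1=\{S_1,S_2\}$ on $K^3$ are
\[
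 R_1=-x_1^2+x_3^2+2x_2x_4,\qquad R_2=2x_3x_4,
 \qquad S_1=2y_1y_3,\qquad S_2=2y_2y_3.
\]
Let $e_1,\ldots,e_4$ and $f_1,f_2,f_3$ be the standard bases. Xu's pair is $\cE=\{E_1,E_2\}=\cR\perp M_1$. We include a short version of Xu's argument.

\begin{proposition}[Xu {\cite[Theorem~1.1]{Xu2026}}]
\label{prop:xu}
The closure of $\cE$ is its span and consists of hyperbolic forms. The pair $\cE$ is not weakly hyperbolic at any ordering.
\end{proposition}

\begin{proof}
For $a\neq0$, the form $aR_1+bR_2$ is nondegenerate and vanishes on $\Span\{e_2,e_1+e_3\}$, so it is hyperbolic. The form $bR_2$ is also hyperbolic, and $M_1$ is hyperbolic as a system. Thus the span of $\cE$ consists of hyperbolic forms. With $J=R_1^{-1}R_2$, the form $R_1J^2=x_4^2$ lies in $\Cl(\cR)$. So $\cR$ is not weakly hyperbolic at any ordering, and neither is $\cE$, by Lemma~\ref{lem:summand}.

Let $g\in\Cl(\cE)$; it is block diagonal. The projections of $K^3$ onto $\Span\{f_1,f_2\}$ and $Kf_3$ are adjoint to each other, so $g$ vanishes on these subspaces. After subtracting a combination of $E_1$ and $E_2$, we may assume that $g$ vanishes on $K^3$. For $h\in K^4$, the maps
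\[
 \phi(u,y)=y_3h,\qquad
 \psi(u,y)=R_1(u,h)f_1+R_2(u,h)f_2
\]
satisfy the adjoint equations. Hence $g(u,h)=g(u,\phi f_3)=g(\psi u,f_3)=0$ for all $u\in K^4$, and $g=0$.
\end{proof}

To obtain nonsingular examples, we double the space. For a system $\cQ$ on $K^n$, define a nonsingular system on $K^{2n}$ by
\[
 D(\cQ)=\{h,\tilde q_1,\ldots,\tilde q_r\},
 \qquad
 h=\begin{pmatrix}0&I_n\\I_n&0\end{pmatrix},
 \qquad
 \tilde q=\begin{pmatrix}q&0\\0&0\end{pmatrix}.
\]

\begin{proposition}
\label{prop:double}
Every form in $\Cl(D(\cQ))$ equals $\lambda h+\tilde q$ for some $\lambda\in K$ and $q\in\Cl(\cQ)$. If $\Cl(\cQ)$ consists of hyperbolic forms, so does $\Cl(D(\cQ))$. If $D(\cQ)$ is weakly hyperbolic at $P$, so is $\cQ$.
\end{proposition}

\begin{proof}
For $Z\in\Mat_n(K)$, put $N_Z=\left(\begin{smallmatrix}0&0\\Z&0\end{smallmatrix}\right)$. Direct multiplication shows that $A(D(\cQ))$ contains
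\[
 (N_Z,N_{Z^t}^\op)
 \qquad\text{and}\qquad
 \bigl(\diag(\phi,\psi^t),\diag(\psi,\phi^t)^\op\bigr)
\]
for all $Z$ and all $(\phi,\psi^\op)\in A(\cQ)$. Let $g=\left(\begin{smallmatrix}q&H\\H^t&L\end{smallmatrix}\right)$ lie in the closure. Invariance under the first family reads
\[
 \begin{pmatrix}ZH^t&ZL\\0&0\end{pmatrix}
 =\begin{pmatrix}HZ&0\\LZ&0\end{pmatrix}.
\]
Taking $Z=I_n$ gives $L=0$ and $H=H^t$. Then $H$ commutes with every $Z$, so $H=\lambda I_n$. Invariance under the second family gives $q\in\Cl(\cQ)$.

If $\lambda\neq0$, then $g$ is nondegenerate and vanishes on a subspace of dimension $n$, so it is hyperbolic. If $\lambda=0$, then $g=q\perp0$. This proves the second assertion. If $D(\cQ)$ is weakly hyperbolic at $P$, then so is its subsystem $\{\tilde q_1,\ldots,\tilde q_r\}=\cQ\perp0$, and Lemma~\ref{lem:summand} applies.
\end{proof}

Let $0_k$ be the zero pair on $K^k$. By Lemma~\ref{lem:radical} and the two propositions,
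\[
 \cE\perp0_k\qquad\text{and}\qquad D(\cE\perp0_k)\qquad(k\geq0)
\]
are counterexamples whose closures equal their spans and consist of hyperbolic forms. The first is a pair in $7+k$ variables, and the second is a nonsingular triple in $14+2k$ variables. Repeating a form increases $r$ and changes nothing else. This proves the existence assertions of Theorem~\ref{thm:main}.

\section{The signed summand and the dimension bound}
\label{sec:signed}

In this section and the next we fix an ordering $P$. Signatures and inequalities refer to $P$ unless stated otherwise.

\begin{proposition}[The signed summand]
\label{prop:split}
There is an idempotent $e=e^\sigma\in A$, central modulo $\Jac A$, which acts as $1$ on the signed simple modules and as $0$ on the other simple modules. Let $\cQ=\cQ_+\perp\cQ_0$ be the decomposition with $V_+=eV$ and $V_0=(1-e)V$. Then:
\begin{enumerate}
\item $\cQ_0$ is weakly hyperbolic at $P$;
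\item $\cQ$ is weakly hyperbolic at $P$ if and only if $V_+=0$;
\item if $V_+\neq0$, then $\Cl(\cQ_+)$ contains a form of nonzero signature.
\end{enumerate}
\end{proposition}

\begin{proof}
The simple factors of $\bar A=A/\Jac A$ correspond to the simple modules. A signed simple module carries a nondegenerate invariant form, so its annihilator is $\sigma$-stable, and so is the corresponding factor. Let $\bar e$ be the sum of the identity elements of these factors. Choose a $\sigma$-fixed preimage $a\in A$ of $\bar e$. Since $a^2-a$ is nilpotent, some polynomial in $a$ is an idempotent lifting $\bar e$. Call it $e$.

The semisimple quotients of $A(\cQ_+)$ and $A(\cQ_0)$ are $\bar e\bar A$ and $(1-\bar e)\bar A$, with the induced involutions. Thus every simple $A(\cQ_+)$-module is signed, and no simple $A(\cQ_0)$-module is. This proves (i). The two components of $e$ are equal, so $V_+=0$ only if $e=0$; this gives (ii). For (iii), take a simple quotient of the $A(\cQ_+)$-module $V_+$ and pull back an invariant form of nonzero signature.
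\end{proof}

This already settles the case of nonsingular pairs.

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Suppose that the nonsingular pair $\cQ$ is not weakly hyperbolic. By Theorem~\ref{thm:first}, there is an ordering $P$ at which it is not weakly hyperbolic. Then $K$ is infinite and $V_+\neq0$. Choose $q_0$ and $J$ as in \eqref{eq:pair-closure}. Since $e$ is self-adjoint and commutes with $J$, the spaces $V_+$ and $V_0$ are $J$-stable and nondegenerate for $q_0$.

By Proposition~\ref{prop:split}(iii) and \eqref{eq:pair-closure} applied to $\cQ_+$, there is a polynomial $f$ such that $q_{f(J)}$ has nonzero signature on $V_+$. The form $q_{f(J)}$ lies in $\Cl(\cQ)$, and its restriction to $V_0$ has signature zero by Proposition~\ref{prop:split}(i). Hence $\sgn_Pq_{f(J)}\neq0$. The opposite implication is part of Lemma~\ref{lem:local}.
\end{proof}

We can now describe all pairs that are counterexamples. Every pair over a formally real field is congruent to $\cR'\perp M_{\varepsilon_1}\perp\cdots\perp M_{\varepsilon_s}$, where $\cR'$ is nonsingular and $M_\varepsilon$ is the singular Kronecker block of dimension $2\varepsilon+1$, which is hyperbolic \cite{Waterhouse1976}.

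\begin{corollary}
Such a pair is a counterexample if and only if some $\varepsilon_i$ is positive, every form in the span of $\cR'$ has signature zero at every ordering, and $\cR'$ is not weakly hyperbolic.
\end{corollary}

\begin{proof}
The singular blocks affect neither weak hyperbolicity nor the signatures of closure forms. By \cite[Theorem~4.6]{Xu2026}, the restrictions of closure forms to the regular summand make up the span of $\cR'$ if some $\varepsilon_i$ is positive, and $\Cl(\cR')$ otherwise. The latter case gives no counterexample, by Theorem~\ref{thm:pairs}.
\end{proof}

For general systems, the following constraint takes the place of this decomposition.

\begin{proposition}[Generation]
\label{prop:generation}
Let $\cQ$ be a reduced counterexample at $P$. Regard the elements of $F=eA(1-e)$ as maps $V_0\to V_+$. Then:
\begin{enumerate}
\item $V_+=\sum_{f\in F}fV_0$;
\item the maps $g^\sigma:V_+\to V_0$, for $g\in F$, have no common kernel;
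\item $g^\sigma f\in\Jac A(\cQ_0)$ for all $f,g\in F$, and $A(\cQ_0)$ is not semisimple;
\item restriction $\Cl(\cQ)\to\Cl(\cQ_0)$ is injective;
\item every form in $\Cl(\cQ)$ has signature zero on $V_+$ and on $V_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $AV_0\neq V$, then $V/AV_0$ has a simple quotient. It is killed by $1-e$, so it is signed. Pulling back a form of nonzero signature to $V$ contradicts the hypothesis. Hence $V=AV_0$, and multiplying by $e$ gives (i).

If $v\in V_+$ is killed by every $g^\sigma$, then $q_i(v,gw)=q_i(g^\sigma v,w)=0$ for all $w\in V_0$. By (i), $v\in\rad\cQ=0$. This proves (ii).

Since $e$ is central modulo the radical, $F\subseteq\Jac A$. Thus $g^\sigma f$ lies in $(1-e)(\Jac A)(1-e)=\Jac A(\cQ_0)$. If this radical were zero, (ii) would give $FV_0=0$, and (i) would give $V_+=0$. This proves (iii).

For $q\in\Cl(\cQ)$ and $v,w\in V_0$ we have $q(fv,gw)=q(g^\sigma fv,w)$, so (iv) follows from (i). Part (v) follows from Proposition~\ref{prop:split}(i) and the hypothesis.
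\end{proof}

We next list the spaces of forms of signature zero in at most three variables. For a space $\cC$ of forms on $U$, put
\[
 \mathfrak g(\cC)=\{b\in\End(U):c(b\,\cdot,\cdot)+c(\cdot,b\,\cdot)\in\cC\text{ for all }c\in\cC\}.
\]
The assertion about $\mathfrak g(\cC)$ below will be needed in Section~\ref{sec:nonsingular}.

\begin{lemma}
\label{lem:small}
Let $1\leq\dim U\leq3$, and let $\cC$ be a $K$-space of forms on $U$, all of signature zero, with no common radical. Then one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dim U=2$ and $\cC=Kc$, with $c$ nondegenerate;
\item $\dim U=2$ and $\cC=c\,K[j]$, with $c$ nondegenerate, $j$ self-adjoint for $c$, and $j^2$ a negative scalar;
\item $\dim U=3$ and $\cC$ is congruent to the span of $M_1$.
\end{enumerate}
In each case there are $\theta\in\End(U)$, $\eta=\pm1$ and $d>0$ such that $\theta$ commutes with $\mathfrak g(\cC)$ and
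\begin{equation}
\label{eq:theta}
 \theta^2=-\eta d,\qquad c(\theta u,v)=\eta\,c(u,\theta v)\quad(c\in\cC).
\end{equation}
In particular, a system spanning $\cC$ is weakly hyperbolic at $P$. Its adjoint algebra is semisimple in cases \textup{(a)} and \textup{(b)}.
\end{lemma}

\begin{proof}
Every nonzero form in $\cC$ has rank two, so $\dim U\neq1$.

Let $\dim U=2$. The nonzero forms in $\cC$ have negative determinant. The determinant has signature type $(1,2)$ on symmetric $2\times2$ matrices, so $\dim\cC\leq2$. Fix $0\neq c\in\cC$, with adjoint involution $*$. The skew-adjoint operators form a line $Kk$, where $k$ is $c^{-1}$ times a nonzero alternating matrix. It has trace zero and negative determinant, so $k^2$ is a positive scalar. If $b\in\mathfrak g(\cC)$, write $b=s+\beta k$ with $s=s^*$. Then $cs\in\cC$.

If $\cC=Kc$, it follows that $b\in K[k]$, and we take $\theta=k$, $\eta=-1$. Otherwise $\cC$ has a basis $c,cj$ with $j=j^*$ of trace zero. As $\det j>0$, the scalar $j^2=-\det j$ is negative. Now $s\in K[j]$, and applying the definition of $\mathfrak g(\cC)$ to $cj$ gives
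\[
 jb+b^*j=2js+\beta(jk-kj)\in K[j].
\]
The traceless operators $j,k$ satisfy $jk+kj=\operatorname{tr}(jk)=0$, because $j$ is self-adjoint and $k$ is skew-adjoint. So $2\beta jk\in K[j]$, which forces $\beta=0$. We take $\theta=j$, $\eta=1$. By \eqref{eq:bicommutant}, the adjoint algebra in these two cases is $\Mat_2(K)$ and the field $K[j]$, respectively.

Let $\dim U=3$. If $0\neq c\in\cC$ has radical $Kz$ and $c'\in\cC$, then the coefficient of $t$ in the zero polynomial $\det(c+tc')$ gives
\begin{equation}
\label{eq:kernel-isotropic}
 c'(z,z)=0.
\end{equation}
Fix $c$ and $z$, and choose $c'$ such that $w=c'(z,\cdot)$ is nonzero. Take a basis $z,u_2,u_3$ with $w(u_2)=0$ and $w(u_3)=1$. Then
\[
 0=\det(sc+tc')=-t^2\bigl(s\,c(u_2,u_2)+t\,c'(u_2,u_2)\bigr).
\]
Hence $c$ and $c'$ vanish on the plane $H=\ker w$. As quadratic forms, $c=w\ell$ and $c'=w\ell'$ for linear forms $\ell,\ell'$. Since $c,c'$ are independent and $w^2\notin\cC$, the forms $w,\ell,\ell'$ are a basis of $U^*$. Every line of $H$ is therefore the radical of some $sc+tc'$. By \eqref{eq:kernel-isotropic}, every form in $\cC$ vanishes on $H$. Using $w^2\notin\cC$ again, we obtain $\cC=w\Lambda$ with $\Lambda=\Span\{\ell,\ell'\}$. This is case (c).

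Let $\theta$ be $1$ on $H$ and $-1$ on the line annihilated by $\Lambda$. Then \eqref{eq:theta} holds with $\eta=-1$ and $d=1$. If $b\in\mathfrak g(\cC)$, then
\[
 (w\circ b)\lambda+w(\lambda\circ b)\in w\Lambda\qquad(\lambda\in\Lambda).
\]
Restricting to $H$ gives $w\circ b\in Kw$, and then $\Lambda\circ b\subseteq\Lambda$. So $b$ commutes with $\theta$.

In all cases, Lemma~\ref{lem:witness} applies to the adjoint $(\theta,\eta\theta^\op)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Existence was proved in Section~\ref{sec:construction}. Conversely, let $\cQ$ be a counterexample at $P$. By Lemma~\ref{lem:radical} we may assume that it is reduced. A reduced system consisting of one form is nonsingular, so the proof of Theorem~\ref{thm:pairs} excludes $r=1$.

The systems $\cQ_+$ and $\cQ_0$ are reduced, and their spans consist of forms of signature zero by Proposition~\ref{prop:generation}(v). Since $\cQ_+$ is not weakly hyperbolic at $P$, Lemma~\ref{lem:small} gives $\dim V_+\geq4$. Since $A(\cQ_0)$ is not semisimple, the same lemma gives $\dim V_0\geq3$. Hence $\dim V\geq7$.
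\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Choose $P$ at which $\cQ$ is a counterexample. By the preceding proof, $\cQ$ is reduced, $\dim V_+=4$ and $\dim V_0=3$. By Lemma~\ref{lem:small}, both the span and the closure of $\cQ_0$ are two-dimensional and congruent to the span of $M_1$. Proposition~\ref{prop:generation}(iv) now shows that $\Cl(\cQ)$ is two-dimensional and equals the span of $\cQ$. It has a basis congruent to $\cR'\perp M_1$, with $\cR'$ a pair on $V_+$.

No nonzero orthogonal summand of $\cR'$ is weakly hyperbolic at $P$. Indeed, its complement would be weakly hyperbolic at $P$ by Lemma~\ref{lem:small}, and then so would $\cR'$ be. In particular $\cR'$ has no singular Kronecker block, so it is nonsingular.

Let $K$ be real closed. An invertible linear recombination of $M_1$ is congruent to $M_1$, so we may recombine $\cR'=\{R_1',R_2'\}$ freely. Assume that $R_1'$ is nondegenerate and put $J=R_1'^{-1}R_2'$. By Proposition~\ref{prop:split}(iii) and \eqref{eq:pair-closure}, the minimal polynomial of $J$ has degree at least three. It has no irreducible quadratic factor: on the corresponding primary component, some polynomial in $J$ would have square $-1$, contrary to Lemma~\ref{lem:witness} and the previous paragraph. Each form $R_2'-\lambda R_1'$ has even rank, so each eigenvalue has an even number of Jordan blocks. Thus $J$ has one eigenvalue, with blocks of sizes $3$ and $1$. After recombination the eigenvalue is zero.

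Changing the sign of the pair if necessary, choose $v$ with $R_1'(J^2v,v)=1$. Adding multiples of $Jv$ and then $J^2v$ to $v$, arrange that $R_1'(Jv,v)=R_1'(v,v)=0$. Put $e_4=v$, $e_3=Jv$ and $e_2=J^2v$. Their span has signature $1$, so its orthogonal complement is spanned by a vector $e_1$ with $R_1'(e_1,e_1)=-1$. This line is $J$-stable, so $Je_1=0$. In this basis $\cR'=\cR$.
\end{proof}

\section{The dimension bound for nonsingular systems}
\label{sec:nonsingular}

Let $\cQ$ be nonsingular, and use the notation $q_0$, $*$, $B$, $q_b$ of \eqref{eq:bicommutant}. Write $\Sym(B)$ for the self-adjoint elements of $B$. We call $\cQ$ \emph{balanced} if $\sgn_Pq_b=0$ for all $b\in\Sym(B)$. These forms lie in $\Cl(\cQ)$, so a counterexample at $P$ is balanced.

A $B$-submodule $W$ that is nondegenerate for $q_0$ is an orthogonal summand of $\cQ$. The algebra attached to $\cQ|_W$ is the image $B_W$ of $B$ in $\End(W)$, and $\Sym(B)\to\Sym(B_W)$ is onto.

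Put $\fr=\Jac B$ and $\cN=\fr\cap\Sym(B)$. By Taft's theorem \cite{Taft1957}, an algebra with involution in characteristic zero has a Wedderburn complement stable under the involution. Thus $B=B_s\oplus\fr$, with $B_s$ a $*$-stable semisimple subalgebra. Since $B$ is generated by $\Sym(B)=\Sym(B_s)\oplus\cN$, we have $B=B_s+B\cN B$, and hence
\begin{equation}
\label{eq:radical-generated}
 \fr=B\cN B.
\end{equation}

\begin{lemma}
\label{lem:semisimple}
If $\cQ$ is balanced and $B$ is semisimple, then $\cQ$ is weakly hyperbolic at $P$.
\end{lemma}

\begin{proof}
The algebra $A=\End_B(V)$ is semisimple and $\End_A(V)=B$. So every form in $\Cl(\cQ)$ has signature zero, by \eqref{eq:bicommutant}. Every simple $A$-module is a quotient of the faithful module $V$, so none is signed.
\end{proof}

\begin{lemma}
\label{lem:square-zero}
If $\cQ$ is balanced, $\fr^2=0$ and $\dim V\leq6$, then $\cQ$ is weakly hyperbolic at $P$.
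\end{lemma}

\begin{proof}
Orthogonality refers to $q_0$. The submodule $U'=\fr V$ is totally isotropic, and $U'^\perp=\{v:\fr v=0\}$. Choose a $B_s$-stable complement $V'$ of $U'$ in $U'^\perp$. It is a nondegenerate $B$-submodule. Its orthogonal complement $V''$ contains $U'$ and has dimension $2\dim U'$.

Let $U_1$ be a $B_s$-stable complement of $U'$ in $V''$. Define $t:U_1\to U'$ by $q_0(tu,v)=q_0(u,v)$ for $v\in U_1$. This map is $B_s$-linear, so $U=\{u-\frac12tu:u\in U_1\}$ is a totally isotropic $B_s$-stable complement of $U'$. We have obtained
\[
 V=V'\perp(U\oplus U'),\qquad \dim U=\dim U'\leq3.
\]

For $b\in\Sym(B_s)$, the form $q_b$ vanishes on $U$ and on $U'$, so it has signature zero on $V''$ and therefore on $V'$. As $\fr V'=0$, Lemma~\ref{lem:semisimple} shows that $\cQ|_{V'}$ is weakly hyperbolic at $P$. It remains to treat $V''$, and we may assume $U\neq0$.

For $x\in\cN$, let $c_x=q_x|_U$, and put $\cC=\{c_x:x\in\cN\}$. Since $x$ kills $V'\oplus U'$, we have $\sgn_Pc_x=\sgn_Pq_x=0$. For $b\in B_s$,
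\[
 c_x(bu,v)+c_x(u,bv)=c_{xb+b^*x}(u,v),
\]
so $B_s$ acts on $U$ by elements of $\mathfrak g(\cC)$. The same identity shows that the common radical of $\cC$, which is $\{u\in U:\cN u=0\}$, is $B_s$-stable. As $\fr^2=0$, equation \eqref{eq:radical-generated} gives $\fr=B_s\cN B_s$. So this common radical is killed by $\fr$, and it lies in $U\cap U'^\perp=0$.

Take $\theta,\eta,d$ from Lemma~\ref{lem:small}. Extend $\theta$ to $V''$ by defining it on $U'$ through
\[
 q_0(u,\theta u')=\eta\,q_0(\theta u,u')\qquad(u\in U,\ u'\in U').
\]
Then $\theta^*=\eta\theta$ and $\theta^*\theta=-d$ on $V''$. The operator $\theta$ commutes with $B_s$ on $U$, and therefore also on $U'$, because $B_s$ is $*$-stable. For $x\in\cN$, both $\theta x$ and $x\theta$ kill $U'$ and map $U$ into $U'$. For $u,v\in U$,
\[
 q_0(\theta xu,v)=\eta\,c_x(u,\theta v)=c_x(\theta u,v)=q_0(x\theta u,v).
\]
So $\theta$ commutes with $\cN$, and hence with $B$. Lemma~\ref{lem:witness} shows that $\cQ|_{V''}$ is weakly hyperbolic at $P$, and Lemma~\ref{lem:summand} finishes the proof.
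\end{proof}

\begin{lemma}
\label{lem:four}
If $\cQ$ is balanced and $\dim V\leq4$, then $\fr^2=0$. Consequently $\cQ$ is weakly hyperbolic at $P$.
\end{lemma}

\begin{proof}
Every element of $\Sym(B)$ has even rank; in particular $\dim V$ is even. If $\cN=0$, then $\fr=0$. Otherwise let $0\neq x\in\cN$. Since $x$ is nilpotent, $\dim V=4$ and $x$ has rank two. The rank of $x^2$ is even and smaller, so $x^2=0$. Thus the image and kernel of $x$ are the same plane $L$.

Let $y\in\cN$. Polarization gives $xy+yx=0$, so $y$ preserves $L$. The image $yL$ of $yx$ has dimension at most one, because $y$ is nilpotent. But $yx$ is skew-adjoint and so has even rank. Hence $yx=xy=0$. Therefore every element of $\cN$ kills $L$ and maps $V$ into $L$.

For $b\in\Sym(B)$, we have $bx+xb\in\cN$, so $bx=(bx+xb)-xb$ has image in $L$. Thus $L$ is $B$-stable. By \eqref{eq:radical-generated}, $\fr V\subseteq L$ and $\fr L=0$. The last assertion follows from Lemma~\ref{lem:square-zero}.
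\end{proof}

Now let $\cQ$ be a nonsingular counterexample at $P$. It is reduced, and $V_+$ and $V_0$ are nondegenerate $B$-submodules. By Proposition~\ref{prop:generation}, both are nonzero and both are balanced, so they have even dimension. The size of $V_0$ controls the action of the radical on $V_+$.

\begin{proposition}[Loewy length]
\label{prop:loewy}
If $\dim V_0=2m$, then $\fr^{m-1}V_+=0$, where $\fr^0=B$.
\end{proposition}

\begin{proof}
Put $A_0=A(\cQ_0)=\End_B(V_0)$. Let $\Omega$ be an algebraic closure of $K$, and denote scalar extension by a subscript. Centralizers commute with this extension, and so do Jacobson radicals, since the characteristic is zero. Write $1=\sum_jp_j$ as a sum of primitive orthogonal idempotents of $A_{0,\Omega}$. Then $V_{0,\Omega}$ is the direct sum of the $B_\Omega$-modules $W_j=p_jV_{0,\Omega}$.

We claim that $\dim W_j\leq m$. The number $\dim W_j$ is the composition multiplicity in $V_{0,\Omega}$ of the simple $A_{0,\Omega}$-module $S$ with $p_jS\neq0$. Suppose it exceeds $m$. Then $\dim S=1$, and $S$ is the only composition factor with multiplicity greater than $m$. Let $\chi$ be its character. The module $V_{0,\Omega}$ is defined over $K$, so uniqueness makes $\chi$ Galois-invariant, and $\chi(A_0)\subseteq K$. The form $q_0$ identifies $V_0$ with its $\sigma$-twisted dual, so uniqueness also gives $\chi\circ\sigma=\chi$. Hence $\langle1\rangle$ is an invariant form on the one-dimensional $A_0$-module defined by $\chi$. This contradicts Proposition~\ref{prop:split}(i) and proves the claim.

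Suppose that $\fr^{m-1}V_+\neq0$. The maps in $F$ are $B$-linear. By Proposition~\ref{prop:generation}(i), there are $f\in F$ and $j$ with $\fr_\Omega^{m-1}fW_j\neq0$. By Nakayama's lemma the chain
\[
 fW_j\supset\fr_\Omega fW_j\supset\cdots\supset\fr_\Omega^{m-1}fW_j\supset0
\]
is strictly decreasing. Since $\dim W_j\leq m$, it follows that $\dim W_j=m$, that $f$ is injective on $W_j$, and that all radical layers of $W_j$ are one-dimensional. So $W_j$ is uniserial, and every nonzero submodule contains the line $\fr_\Omega^{m-1}W_j=\Omega z$.

We have $fz\neq0$. Proposition~\ref{prop:generation}(ii) remains true after scalar extension, so there are $g\in F$ and $k$ such that $u=p_kg^\sigma fp_j$ does not kill $z$. Then $u:W_j\to W_k$ is injective, and it is bijective because $\dim W_k\leq m$. Its inverse, extended by zero on the other summands, is an element $u'\in A_{0,\Omega}$ with $u'u=p_j$. But $u\in\Jac A_{0,\Omega}$ by Proposition~\ref{prop:generation}(iii), and a radical contains no nonzero idempotent.
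\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Existence was proved in Section~\ref{sec:construction}. Conversely, let $\cQ$ be a nonsingular counterexample. Theorem~\ref{thm:pairs} gives $r\geq3$. Choose $P$ at which $\cQ$ is a counterexample. We have seen that $\dim V_+$ and $\dim V_0=2m$ are even and positive. The system $\cQ_+$ is balanced and not weakly hyperbolic at $P$, so $\dim V_+\geq6$ by Lemma~\ref{lem:four}.

Suppose that $\dim V\leq12$. Then $m\leq3$, and we apply Proposition~\ref{prop:loewy}. If $m=1$, then $V_+=0$, which is false. If $m=2$, then $B_{V_+}$ is semisimple, contradicting Lemma~\ref{lem:semisimple}. If $m=3$, then $\dim V_+=6$ and the radical of $B_{V_+}$ has square zero, contradicting Lemma~\ref{lem:square-zero}. Hence $\dim V\geq14$.
\end{proof}

\section{Matrix coefficients and the trace obstruction}
\label{sec:matrix}

Here $K$ is again any field of characteristic different from $2$. For a tuple $X=(X_1,\ldots,X_r)$ of symmetric $m\times m$ matrices, let $\cQ[X]=\sum_iX_i\otimes q_i$. This is the quadratic form
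\[
 (v_1,\ldots,v_m)\longmapsto\sum_{i,k,l}(X_i)_{kl}\,q_i(v_k,v_l)
\]
on $V^m$. One such form has the same signatures as the involution-trace form.

\begin{proposition}
\label{prop:linearize}
Let $\cQ$ be a reduced system of $r$ forms in $n$ variables. There is a tuple $X$ of symmetric $rn\times rn$ matrices such that $\sgn_P\cQ[X]=\sgn_Pq_{A,\sigma}$ for every ordering $P$.
\end{proposition}

\begin{proof}
Since $\cQ$ is reduced, the first projection identifies $A$ with a subalgebra of $\End(V)$, and the map
\[
 \mu:V^r\longrightarrow V^*,\qquad \mu(y)=\sum_iq_i(y_i,\cdot),
\]
is onto. Let $z^1,\ldots,z^{(r-1)n}$ be a basis of its kernel. An endomorphism $\phi$ lies in $A$ exactly when, for each $x\in V$, the functional $y\mapsto\sum_iq_i(x,\phi y_i)$ factors through $\mu$; the resulting element of $V^{**}=V$ is $\psi x$. Thus
\begin{equation}
\label{eq:presentation}
 A=\Bigl\{\phi\in\End(V):\sum_iq_i(x,\phi z_i^l)=0\text{ for all }x\in V\text{ and all }l\Bigr\}.
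\end{equation}

Fix a basis $e_1,\ldots,e_n$ of $V$ and extend $\Tr_{A/K}$ to a linear functional on $\End(V)$. It has the form $\phi\mapsto\sum_k\lambda_k(\phi e_k)$ with $\lambda_k\in V^*$. Choose $w^k\in V^r$ with $\mu(w^k)=\lambda_k$. For $a\in A$,
\[
 q_{A,\sigma}(a)=\sum_{i,k}q_i(w_i^k,a^\sigma ae_k)=\sum_{i,k}q_i(aw_i^k,ae_k).
\]
On $\End(V)\oplus V^{(r-1)n}$, define the quadratic form
\[
 G(\phi,x)=\sum_{i,k}q_i(\phi w_i^k,\phi e_k)+\sum_{i,l}q_i(x_l,\phi z_i^l).
\]
Identify this space with $V^{rn}$ by means of the vectors $\phi e_k$ and $x_l$. Each $\phi w_i^k$ and each $\phi z_i^l$ is a fixed linear combination of $\phi e_1,\ldots,\phi e_n$. After symmetrizing the coefficients, we obtain $G=\cQ[X]$ for some $X$.

The subspace $Y$ defined by $\phi=0$ is totally isotropic for $G$. By \eqref{eq:presentation}, $Y^\perp=A\oplus Y$, and $G$ restricts there to $q_{A,\sigma}\perp0$. Now apply \eqref{eq:sublagrangian}.
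\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Every $\cQ[X]$ is an invariant form on the $A$-module $V^m$. If $\cQ$ is weakly hyperbolic, its signatures vanish by Lemma~\ref{lem:local}.

Conversely, suppose that they vanish for $m=rn$. Padding the matrices with zeros shows that they vanish for smaller $m$ as well. Write $\cQ=\cQ'\perp0$ with $\cQ'$ reduced; the forms $\cQ[X]$ and $\cQ'[X]$ have the same signatures. By Proposition~\ref{prop:linearize} and Theorem~\ref{thm:first}, $\cQ'$ is weakly hyperbolic, and hence so is $\cQ$.
\end{proof}

\begin{example}
Matrices of size two detect the counterexamples of Section~\ref{sec:construction}. Take
\[
 X_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
 X_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $\cE[X](v,v')=E_1(v,v)+2E_2(v,v')$. By \eqref{eq:sublagrangian}, its signature is that of $E_1$ restricted to $\rad E_2=\Span\{e_1,e_2,f_1\}$. This restriction is $-x_1^2$, so the signature is $-1$ at every ordering. For the nonsingular triple $D(\cE)$, use the same matrices and give $h$ the coefficient zero.
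\end{example}

\end{document}
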